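# Symmetric exclusion with arbitrary boundary dynamics: large deviations in mild and in strong contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional symmetric exclusion with an arbitrary irreducible creation and annihilation mechanism in a finite window at each end. Landim, Mangi and Salvador proved the dynamical large deviation principle when the boundary is slower than the bulk by a factor $N$, the mean rates are concave and the initial profile is smooth. We remove the concavity and smoothness assumptions. We also prove the principle when the boundary is as fast as the bulk, a regime in which even the hydrodynamic limit was open. The main step is to show that the process on the half-line has a unique invariant measure.

## 1. Results

### 1.1 The model

Fix $l\ge1$ and rates $R^\pm(w,w')\ge0$ for $w,w'\in\{0,1\}^l$. On $\{0,1\}^{\{1,\dots,N-1\}}$, let $L^{\rm ex}$ exchange the contents of neighbouring sites at rate one. Let $L^-$ replace the contents $w$ of the first $l$ sites by $w'$ at rate $R^-(w,w')$. Let $L^+$ do the same on the last $l$ sites with rates $R^+$. Our only assumption is the standing assumption of [LMS]:

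> For each sign, the rates $R^\pm$ together with the exchanges inside the window define an irreducible chain on $\{0,1\}^l$.

We consider two generators:
$$\text{mild contact: }\ \mathcal L_N=N^2L^{\rm ex}+N(L^-+L^+),\qquad \text{strong contact: }\ \mathcal L_N=N^2(L^{\rm ex}+L^-+L^+).$$
The empirical measure $\pi^N_t=N^{-1}\sum_x\eta_t(x)\delta_{x/N}$ lies in the space $\mathcal M$ of measures on $[0,1]$ of mass at most one, with the weak topology.

### 1.2 Previous results

In mild contact, the large deviation principle was proved for one-site reservoirs in [FGLN]; see [BL] for other gradient bulk dynamics. For general windows it is the main theorem of [LMS]. That theorem assumes that the initial profile is $C^{2+\beta}$ and that, for each $k$, the mean rates of creating and of removing $k$ particles are concave in the density. This excludes, for example, every mechanism that can fill an empty window of size $l\ge2$ in one step.

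In strong contact, large deviations are known for ordinary Bernoulli reservoirs [BDGJL]. Hydrostatics [ELX] and hydrodynamics [E] are known for mechanisms that preserve the degree of polynomials, and for rates that depend weakly on the configuration. The paper [EGN] treats intermediate speeds under a similar smallness condition. The hydrodynamic limit for general rates is stated as open in [E] and in the introduction of [LMS].

### 1.3 New results

**Theorem 1.** The process on $\{0,1\}^{\{1,2,\dots\}}$ with generator $L^{\rm ex}+L^-$ has exactly one invariant probability measure $\mu^-$.

Set $\alpha_-=\mu^-(\eta(l)=1)$, and define $\mu^+$ and $\alpha_+$ by reflection. Put $x^-=0$, $x^+=1$ and $\sigma(a)=a(1-a)$. With $|w|$ the number of particles in $w$, let
$$\Gamma^\pm(a,M)=\sum_{w,w'}a^{|w|}(1-a)^{l-|w|}R^\pm(w,w')e^{M(|w'|-|w|)},\qquad \mathfrak b^\pm(a,M)=\Gamma^\pm(a,M)-\Gamma^\pm(a,0).$$

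Fix $T>0$ and a measurable $\gamma:[0,1]\to[0,1]$. Let $\mathcal E$ be the set of continuous paths $\rho_t(x)dx$ in $\mathcal M$ with $0\le\rho\le1$, $\rho_0=\gamma$ and $\rho\in L^2(0,T;H^1)$. Test functions are functions $H\in C^{1,2}([0,T]\times[0,1])$. In strong contact we also require $\rho_t(x^\pm)=\alpha_\pm$ for almost every $t$, and $H_t(x^\pm)=0$. For $\rho\in\mathcal E$ define
$$\ell_\rho(H)=\langle\rho_T,H_T\rangle-\langle\gamma,H_0\rangle-\iint\rho\,\partial_tH+\iint\nabla\rho\,\nabla H,$$
$$I(\rho)=\sup_H\Big\{\ell_\rho(H)-\iint\sigma(\rho)|\nabla H|^2-\sum_\pm\int_0^T\mathfrak b^\pm\big(\rho_t(x^\pm),H_t(x^\pm)\big)dt\Big\}.$$
Set $I=\infty$ off $\mathcal E$. In strong contact the $\mathfrak b^\pm$ terms vanish. In mild contact $I$ is the functional of [LMS], with the misprinted sign of $\iint\nabla\rho\nabla H$ corrected.

**Theorem 2.** In both regimes, for every measurable $\gamma$ and all deterministic initial configurations with $\pi_0^N\to\gamma\,dx$, the paths $\pi^N$ satisfy the large deviation principle in $D([0,T],\mathcal M)$ with speed $N$ and good rate function $I$.

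**Corollary 3.** In strong contact the following hold.

1. If $\pi^N_0\to\gamma\,dx$ in probability, then $\pi^N$ converges in probability to the solution of $\partial_t\rho=\Delta\rho$, $\rho_t(x^\pm)=\alpha_\pm$, $\rho_0=\gamma$.
2. In the stationary state, $\pi^N$ converges in probability to the profile $\bar\rho(x)=\alpha_-+(\alpha_+-\alpha_-)x$. The laws seen from the two ends converge to $\mu^\pm$.

We do not obtain a closed formula for $\alpha_\pm$, and we do not treat intermediate speeds.

### 1.4 Method

The value initially at site $x$ influences the half-line process only by $O(1/x)$ through the boundary, because its arrival time there cannot be read off from the configuration (Section 3). This yields a Harnack inequality (Section 4). Two renewal arguments then give Theorem 1 (Section 5), and Section 6 derives Theorem 2.

Coupling over geometrically growing blocks is an idea from the theory of $g$-measures [JOP, BCJO]. Lemma 7 is in the spirit of the asymptotic strong Feller property [HM]. Section 6 follows the scheme of [KOV, BDGJL, FGLN], with inequality (6.4) in place of concavity.

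## 2. The half-line process

In Sections 2–5 we relabel the sites so that the window is $\{1-l,\dots,0\}$ and the bulk is $\{1,2,\dots\}$. The generator is $L$ and the semigroup is $P_t$. The process is Feller, and local functions form a core [L, Theorem I.3.9]. Constants $c,C>0$ depend only on the rates unless stated otherwise. All estimates are uniform in the initial configuration.

Give each bond $(x,x+1)$, $x\ge0$, a Poisson clock of rate one. Give each transition $w\to w'$ of the window chain a clock of the corresponding rate, which acts only when the window is in state $w$.

By irreducibility, the clocks to the left of a bond can turn any configuration there into any other. Hence **every cylinder set has probability bounded below at times $t\in[1,2]$**, uniformly in the initial configuration. In particular $0<\alpha_\pm<1$.

**Labels.** The label $X^x_t$ starts at $x\ge1$ and crosses each adjacent bond that rings, until it is absorbed at $0$ at time $\tau$. It is a simple random walk. Let $p_t(x,y)$, $x,y\ge1$, be its kernel, and let $\bar p_t$ be the kernel of the free walk.

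By reflection, $p_t(1,y)=(y/t)\bar p_t(y)\le C\min(yt^{-3/2},y^{-2})$. Also $p_t(x,y)$ is the sum of $p_t(1,j)$ over $j=|x-y|+1,|x-y|+3,\dots,x+y-1$. We use the standard consequences
$$p_t(x,y)\le \frac{Cxy}{t^{3/2}},\quad p_t(x,y)\le \frac{Cy}{x^2}\ \ (y\le x/2),\quad \mathbb P_x(\tau>t)\le \frac{Cx}{\sqrt t},\quad \int_0^\infty p_t(x,y)dt=x\wedge y.\tag{2.1}$$
Put
$$v(x)=x^{-3/2},\qquad w_T(x)=\min\{x^{-1},T^{1/4}v(x)\},\qquad v(0)=w_T(0)=0.$$
Splitting the sum over $y$ at $x/2$ or at $\sqrt t$ gives
$$\mathbb E_x v(X_t)\le C\min\{v(x),\,xt^{-5/4}\}.\tag{2.2}$$

For a set $\mathcal D$ of labels and a bounded $\phi\ge0$, we have the classical correlation inequality
$$\mathbb E\prod_{x\in\mathcal D}\big(1+\phi(X^x_t)\big)\le\exp\sum_{x\in\mathcal D}\mathbb E_x\phi(X_t).\tag{2.3}$$
To see this, put $\phi_s(x)=\mathbb E_x\phi(X_s)$. For finite $\mathcal D$, the product $\prod_x(1+\phi_{t-s}(X^x_s))$ is a supermartingale. Indeed, compared with independent walks, each adjacent pair of unabsorbed labels lowers its drift by $(\phi_{t-s}(y+1)-\phi_{t-s}(y))^2$ times the other factors.

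**Linear statistics.** Let $\phi$ be the indicator of a finite interval in the bulk. Dynkin's formula gives
$$\langle\phi,\eta_t\rangle=\langle\phi_t,\eta_0\rangle+\int_0^t\phi_s(1)\,\eta_{t-s}(0)\,ds+\mathcal N.\tag{2.4}$$
Here $\mathcal N$ is the final value of a martingale with jumps at most one and bracket at most $V/2$, where $V=\|\phi\|_2^2-\|\phi_t\|_2^2$. Bernstein's inequality for martingales yields
$$\mathbb P(|\mathcal N|>z)\le2e^{-z^2/(V+2z)}.\tag{2.5}$$
Since $\int_0^t\phi_s(1)ds=\|\phi\|_1-\|\phi_t\|_1$, the same formula holds for $1-\eta$ and for $\eta-\alpha$.

Write $S_x(\eta)=\sum_{y=1}^x\eta(y)$. Given $\alpha\in[0,1]$ and $s_0\ge1$, write
$$b_s=\eta_s(0)-\alpha,\qquad \bar b_s=\frac1{s_0}\int_s^{s+s_0}b_r\,dr.$$

**Lemma 4.**

(a) Let $r$ be large, $m=\lfloor r^{1/4}\rfloor$ and $\delta_r=(\log r)^{-2/3}$. For $t\ge\delta_rr^2$, $1\le y\le r$ and $a\in\{0,1\}$, the probability that $\eta_t$ does not take the value $a$ in $(y,y+m]$ is at most $Ce^{-c\sqrt m}$.

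(b) There is $C_1\ge1$ such that, with probability tending to one as $t\to\infty$,
$$|S_x(\eta_t)-S_x(\eta_0)|\le C_1\sqrt t+\tfrac12\sqrt x\quad\text{for all }x\ge1.$$

(c) For each $\kappa>0$ there are $\varepsilon_0>0$ and $\delta\in(0,1/20)$, and for each $s_0$ there is $x_0$, with the following property. Let $T$ be a large integer. Call $\eta$ *flat* if $|S_x(\eta)-\alpha x|\le\kappa x+x_0$ for all $x\le\delta\sqrt T$. If
$$\frac1T\int_0^T\mathbb E|\bar b_s|\,ds\le\varepsilon_0,\tag{2.6}$$
then the expected number of integers $n\in[T/2,T]$ at which $\eta_n$ is not flat is at most $T/100$.

*Proof.* (a) Take $\phi=1_{(y,y+m]}$ and $k(s)=\phi_{t-s}(1)\in[0,1]$. Split $[0,\delta_rr^2]$ into $\lceil1/\delta_r\rceil$ equal parts. In each part a free walk moves left by at least $2\delta_rr$ with probability at least $c$. Hence
$$\int_0^tk=\sum_{y<z\le y+m}\mathbb P_z(\tau\le t)\ge me^{-C/\delta_r}\ge m^{0.9}.$$
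Let $Y_n=\int_n^{n+1}k(s)1\{\eta_s(0)=a\}ds$, with $k=0$ after time $t$. For $n\ge1$, the lower bound on cylinder probabilities gives $\mathbb E[e^{-Y_n}\mid\mathcal F_{n-1}]\le\exp(-c\int_n^{n+1}k)$. Using either the even or the odd $n$, we get $\mathbb P(\sum Y_n\le m^{3/4})\le Ce^{-cm^{0.9}}$. Now apply (2.4), and (2.5) with $V\le m$ and $z=m^{3/4}$.

(b) For $\phi=1_{[1,x]}$ we have $\|\phi-\phi_t\|_1\le C\sqrt t$. So $V$ and the integral in (2.4) are at most $C\sqrt t$. Sum (2.5) over $x$ with $z=\sqrt t+\sqrt x/2$.

(c) Again take $\phi=1_{[1,x]}$. The function $s\mapsto\phi_s(1)$ is at most one and has integral $x$. It is nonincreasing, because
$$s\,\partial_s\phi_s(1)=(x+1)\bar p_s(x+1)-x\bar p_s(x)-\bar p_s(1)\le0.$$

Apply the one-sided maximal inequality to the numbers $\int_{i-1}^i|\bar b|$. Outside a set of integers $n\le T$ of expected size at most $3\varepsilon_0T/\kappa$, we have $\int_{n-r}^n|\bar b|\le\kappa r/3$ for all integers $r\le n$. For such $n$ and all real $r\le n$,
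$$\Big|\int_{n-r}^nb\Big|\le\kappa r/3+s_0+1.$$
By monotonicity of $\phi_s(1)$, the integral in (2.4) for $\eta-\alpha$ is then at most $\kappa x/3+s_0+1$ in absolute value.

The initial term is at most $\|\phi_n\|_1\le Cx^2/\sqrt T\le\kappa x/3$ if $\delta$ is small. By (2.5) with $V\le x$, the probability that $|\mathcal N|>\kappa x/3+z$ for some $x$ tends to zero as $z\to\infty$, uniformly in $n$. Choose $\varepsilon_0$ small and $x_0$ large. ∎

## 3. The arrival time of a label is hidden

**Proposition 5.** Let $k\in\{2,4\}$ and $k'=k/(k-1)$. For every $x\ge1$ and every measurable $\psi\ge0$,
$$\mathbb E\int_0^\infty\psi(t,\eta_t)1\{X_t^x=1\}dt\le Cx^{-2+2/k}\Big(\mathbb E\int_0^\infty\psi(t,\eta_t)^{k'}dt\Big)^{1/k'}.\tag{3.1}$$
Consequently, by Hölder's inequality,
$$\mathbb E\int_0^T\psi(t,\eta_t)1\{X_t^x=1\}dt\le Cw_T(x)\Big(\mathbb E\int_0^T\psi(t,\eta_t)^2dt\Big)^{1/2}.\tag{3.2}$$

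*Proof.* **Step 1: replicas.** We construct $k$ replicas of the label, each with its own extra clocks on the bulk bonds. A replica uses the true clock on the bond $(0,1)$, and on any bond whose two sites currently have different values. On a bulk bond whose sites have equal values it uses its own clock.

An exchange of equal values does not change $\eta$. So each replica has the same joint law with $\eta$ as the true label. Given the true clocks, the replicas are independent and identically distributed. Until absorption they all sit on sites with the value $a=\eta_0(x)$.

Let $Z_t$ be the vector of replicas, killed when any coordinate reaches $0$, and write $|z|=\max_iz_i$. Let $q_t$ be the conditional probability, given the true clocks, that one replica is at $1$ at time $t$. By Hölder's inequality it suffices to prove
$$\mathbb E\int_0^\infty q_t^k\,dt=\mathbb E\int_0^\infty1\{Z_t=(1,\dots,1)\}dt\le Cx^{-\nu},\qquad \nu=2k-2.\tag{3.3}$$

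Each coordinate of $Z$ jumps by $\pm1$ at rate one. When the coordinates are distinct, no two use the same clock: a bond joining two of them has equal values at its ends.

**Step 2: time spent together.** We claim that, from any state with $|Z|=2r$ and $r\ge2$,
$$\mathbb E\big[\text{time before killing with }|Z|\le r\text{ and two equal coordinates}\big]\le Cr^2(\log r)^{-4/3}.\tag{3.4}$$
By (2.1) we may assume that $r$ is large. Fix two coordinates $X,Y$, and take $m,\delta_r$ from Lemma 4(a). Let $G$ be the distance from $X$ to the next site on its right with value $a$. Three sets of times are handled directly.

- Times $t\le\delta_rr^2$ contribute at most $2\delta_r^2r^2$. Indeed, a coordinate that started at $2r$ must have moved by $r$, which has probability at most $2t/r^2$.
- Times $t\ge r^3$ contribute at most $\int_{r^3}^\infty Cr^3t^{-3/2}dt\le Cr^{3/2}$.
- Intermediate times with $G>m$ contribute at most $Cr^4e^{-c\sqrt m}$, by Lemma 4(a).

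It remains to bound the time with $X=Y$ and $G\le m$. Call a state with $X=Y$ *exposed* if $X=1$ or a bulk neighbour of $X$ has value $a$.

The submartingale $|X-Y|$ has drift at least $2$ when $X=Y$ has such a neighbour, and its expectation is at most $\mathbb E(X+Y)\le4r$. The expected time with $X=1$ is at most one. So the expected time in exposed states is at most $2r+1$.

Put $\varphi(g)=((m+1-g)^+)^2$ and $F=1\{X=Y\}\varphi(G)\in[0,m^2]$. The drift of $F$ is nonnegative when $X\ne Y$, and at least $-Cm^2$ in exposed states.

In an unexposed state with $X=Y$, the two replicas jump together to each side at rate one. This contributes $\varphi(G+1)+\varphi(G-1)-2\varphi(G)\ge2\cdot1\{G\le m\}$ to the drift. The next value $a$ moves left at rate one and right at rate at most one. Its contribution is nonnegative, since $\varphi$ is convex and nonincreasing.

Dynkin's formula now bounds the expected time with $X=Y$ and $G\le m$ by $Cm^2r\le Cr^{3/2}$. This proves (3.4).

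**Step 3: induction over scales.** Let $H_j$ be the probability that $Z$ enters $\{|z|\le2^j\}$ before killing. Let $U_j$ be the expected time spent there, and let $U_j'$ be the part of it during which two coordinates are equal. By (2.1), (3.4) and the strong Markov property,
$$U_j'\le U_j\le4^jH_j\le 4^jH_{j+1},\qquad U'_j\le C4^jj^{-4/3}H_{j+1}\quad\text{if }j\ge1,\ 2^{j+1}\le x.$$

The function $g(z)=z_1\cdots z_k\,\|z\|_2^{2-3k}$ is the Kelvin transform of a harmonic polynomial. So it is harmonic, and it is homogeneous of degree $-\nu$. Its translate $g_j(z)=g(z+2^j(1,\dots,1))$ is positive on the closed orthant, and it is at least $c2^{-\nu j}$ where $|z|\le2^j$.

By Taylor's formula, the drift of $g_j(Z)$ is $O(|Z|^{-\nu-3})$ when the coordinates are distinct, and $O(|Z|^{-\nu-2})$ in all cases. Stopping at entrance into $\{|z|\le2^j\}$ or at killing, we obtain
$$2^{-\nu j}H_j\le Cx^{-\nu}+C\sum_{i>j}\big(2^{-(\nu+2)i}U_i'+2^{-(\nu+3)i}U_i\big).$$
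The terms with $2^{i+1}>x$ sum to at most $Cx^{-\nu}$. So $A_j=2^{-\nu j}H_j$ satisfies
$$A_j\le Cx^{-\nu}+C\sum_{i>j,\ 2^{i+1}\le x}i^{-4/3}A_{i+1}.$$
Since $\sum i^{-4/3}<\infty$, the discrete Gronwall inequality gives $U_0\le A_0\le Cx^{-\nu}$. This is (3.3). ∎

## 4. Gradient bounds and a Harnack inequality

**Lemma 6.** If $\eta$ and $\eta'$ agree at all sites $x\ge2$, then $P_1g(\eta')\le C\,(P_1g^{4/3}(\eta))^{3/4}$ for all $g\ge0$.

*Proof.* Let $(r,r+1)$, $r\ge1$, be the first bulk bond that does not ring during $[0,1]$. Let $\omega$ be the time-ordered word of rings to its left, and let $n$ be its length. Since $r$ is geometric, $n$ has all moments.

The admissible words for a given $r$ are those containing each bond $(x,x+1)$ with $1\le x<r$. For these,
$$\mathbb P(r,\omega)=\frac{c_r}{n!}\prod_i\operatorname{rate}(\omega_i).$$
The clocks to the right are independent of $\omega$.

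By irreducibility there is a word $\omega_0$ in the window clocks and the bond $(0,1)$, of length at most a constant $n_0$, that turns $\eta$ into $\eta'$. The map $\omega\mapsto\omega_0\omega$ is injective and preserves admissibility. The word $\omega_0\omega$ takes $\eta$ to the same configuration as $\omega$ takes $\eta'$. Finally,
$$\mathbb P(r,\omega)\le C(n+n_0)^{n_0}\,\mathbb P(r,\omega_0\omega).$$
Hölder's inequality and $\mathbb E(n+n_0)^{3n_0}<\infty$ give the claim. ∎

Let $D_xf$ be the change in $f$ when site $x$ is flipped. Let $\nabla_xf$ be its change when sites $x$ and $x+1$ are exchanged.

For continuous $0\le f\le1$ and fixed $t$, put $u(s,\cdot)=P_{t-s}f$ and consider the martingale $M_s=u(s,\eta_s)$. Let $\psi(s,\eta)\le1$ be the oscillation of $u(s,\cdot)$ over the configurations that agree with $\eta$ on $x\ge2$. Lemma 6 gives
$$\psi(s,\eta)\le C\,\mathbb E\big[|M_{s+1}-M_s|^{4/3}\,\big|\,\eta_s=\eta\big]^{3/4}\qquad(s\le t-1).\tag{4.1}$$

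Run $\eta$ and its flip at $x$ with the same clocks. They differ only at $X^x$ until that label is absorbed, which happens at rate one from site $1$. Hence, for $t'\le t$,
$$|D_xP_tf(\eta)|\le\mathbb E\int_0^{t'}\psi(s,\eta_s)1\{X_s^x=1\}ds+\sum_{y\ge1}p_{t'}(x,y)\|D_yP_{t-t'}f\|_\infty.\tag{4.2}$$

**Lemma 7.** Let $0\le f\le1$ be continuous, with $\|D_yf\|_\infty\le Bv(y)$ for all $y\ge1$, where $B\ge1$. Then
$$\|D_xP_tf\|_\infty\le Cw_{1+t}(x)+CB\min\{v(x),xt^{-5/4}\}.\tag{4.3}$$
If $t\le B^4$, then
$$\|D_xP_tf\|_\infty\le CBv(x)\ \ (x\ge1),\qquad \|\nabla_xP_tf\|_\infty\le CBv(x)\big(x^{-1}+t^{-1/2}\big)\ \ (x\ge4).\tag{4.4}$$

*Proof.* By (4.1) and the orthogonality of martingale increments, $\mathbb E\int_0^{(t-1)^+}\psi^2\le C$. Use (4.2) with $t'=t$, together with (3.2) and (2.2). The last unit of time contributes at most $\sup_sp_s(x,1)\le Cx^{-2}$. This proves (4.3), and hence the first bound in (4.4).

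Two configurations that differ by an exchange have two opposite discrepancies. Use the same clocks for both, except that they use independent clocks on the bond between the discrepancies when these are adjacent. The discrepancies then move as independent walks, and the configurations coalesce at the meeting time $\tau'$.

We have $\mathbb P(\tau'>s)\le Cs^{-1/2}$, so $\mathbb E(\tau'\wedge x^2)\le Cx$. By Doob's inequality, the left discrepancy reaches $[0,x/2]$ before $\tau'$ with probability at most $C/x$. Stop at that time, at $\tau'$, or at $t$, whichever comes first. With probability at least $1-C(x^{-1}+t^{-1/2})$ the configurations have coalesced. Otherwise they differ at two sites, both at least $x/4$, and the first bound in (4.4) applies. ∎

Define the metric
$$d(\eta,\xi)=\sum_{x\le0}|\eta(x)-\xi(x)|+\sum_{x\ge1}v(x)|\eta(x)-\xi(x)|.$$

**Proposition 8 (Harnack inequality).** For each $Q\ge1$ there is $\vartheta\in(0,1)$ with the following property. For every continuous $0\le f\le1$, every $\beta\in(0,1)$ and all $T\ge T(f,\beta,Q)$,
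$$P_tf(\eta)\le e\,\big(P_tf(\xi)+2\beta\big)^\vartheta\qquad\text{whenever }t\le T\text{ and }T^{1/4}d(\eta,\xi)\le Q.$$

*Proof.* Replace $f$ by a local function lying between $f\vee\beta$ and $(f+2\beta)\wedge1$. It then suffices to prove $P_tf(\eta)\le e(P_tf(\xi))^\vartheta$ for local $f$ with $\beta\le f\le1$.

For large $T$ the windows of $\eta$ and $\xi$ agree. Let $\mathcal D$ be the set of sites where they differ. We will show that every configuration $\zeta$ satisfies
$$\sum_{x\in\mathcal D}|D_xP_tf(\zeta)|\le C_Q\,u_0\log(e/u_0),\qquad u_0=P_tf(\zeta)\ge\beta,\tag{4.5}$$
with $C_Q$ independent of $f$ and $\beta$.

This suffices. Let $\zeta^z$ take the value of $\eta$ with probability $z$ and that of $\xi$ otherwise, independently at each site. Put $p(z)=\mathbb EP_tf(\zeta^z)$. By (4.5) and Jensen's inequality, $|p'|\le C_Qp\log(e/p)$. Integrating gives $p(1)\le e\,p(0)^\vartheta$ with $\vartheta=e^{-C_Q}$.

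We now prove (4.5). Below, $o(1)$ refers to $T\to\infty$ with $f,\beta,Q$ fixed, uniformly in $t,\zeta,\mathcal D$. Such errors can be absorbed because $u_0\ge\beta$. For $t\le1$ the left side of (4.5) is $o(1)$ by Lemma 7. For $t>1$, use (4.2) with $t'=t-1$. By Lemma 7 and (2.2), its last term sums over $\mathcal D$ to $o(1)$. It remains to bound the integral terms.

**Step 1: the labels never crowd the boundary.** Let $W_s=\sum_{x\in\mathcal D}w_T(X_s^x)$ and $W^*=\sup_{s\le T}W_s$. With $\lambda=\frac18\log T$ we have
$$e^{\lambda w_T(y)}-1\le C\lambda T^{1/4}v(y),$$
as one checks separately for $y>\lambda$ and $y\le\lambda$. By (2.2) and (2.3), $\mathbb Ee^{\lambda W_s}\le e^{C\lambda Q}$. Thus $\mathbb P(W_s>K_0)\le T^{-2}$ for $K_0=CQ+16$.

Unabsorbed labels occupy distinct sites. So those beyond $\sqrt T$ contribute at most $3$ to $W_s$, and $W^*\le C\log T$. The contribution of the sites up to $\sqrt T$ changes at rate at most $\sqrt T+1$. By the strong Markov property,
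$$\mathbb P(W^*>K_0+3)\le C\sqrt T\int_0^{T+1}\mathbb P(W_s>K_0)ds\le CT^{-1/2}.$$
Therefore $\mathbb E(W^*-K_0-3)^+=o(1)$.

**Step 2: large increments.** Write $\Delta_s=|M_{s+1}-M_s|$. By (4.1), $\psi\le C(\psi_1+\psi_2)$, where
$$\psi_1^2=\mathbb E[(\Delta_s\wedge\beta)^2\mid\eta_s],\qquad\psi_2^{4/3}=\mathbb P(\Delta_s>\beta\mid\eta_s).$$
We have $\mathbb E\int_0^{t-1}\psi_2^{4/3}\le\beta^{-2}$. By (3.1) with $k=4$, the total contribution of $\psi_2$ is at most $C\beta^{-3/2}d(\eta,\xi)=o(1)$.

**Step 3: small increments.** For integers $0\le i\le\log_2(1/u_0)$, put $\lambda_i=2^iu_0$ and $\tau_i=\inf\{s:M_s\ge\lambda_i\}$. Every time $s$ satisfies $s\ge\tau_i$ and $M_s\le2\lambda_i$ for some $i$.

Let $\Phi(z)=z^2$ on $[0,4\lambda_i]$, continued by its tangent line. Then $0\le\Phi(z)\le8\lambda_iz$. For $z\le2\lambda_i$ and $z'\ge0$,
$$\Phi(z')-\Phi(z)-\Phi'(z)(z'-z)\ge(|z'-z|\wedge\beta)^2.$$
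Integrate the increments of the submartingale $\Phi(M)$. On $\{\tau_i\le t-1\}$ this gives
$$\mathbb E\Big[\int_{\tau_i}^{t-1}\psi_1^2\,1\{M_s\le2\lambda_i\}ds\,\Big|\,\mathcal F_{\tau_i}\Big]\le\mathbb E[\Phi(M_t)\mid\mathcal F_{\tau_i}]\le8\lambda_iM_{\tau_i}\le8M_{\tau_i}^2.$$
Apply (3.2) from time $\tau_i$ to each label. The contribution of the index $i$ is at most
$$C\,\mathbb E[M_{\tau_i}W_{\tau_i};\tau_i\le t-1]\le C(K_0+3)u_0+o(1).$$
Summing over $i$ proves (4.5). ∎

## 5. Proof of Theorem 1

We use the following renewal estimate twice.

**Lemma 9.** A process moves in steps on the levels $-1,0,\dots,J$ and is stopped at level $J$ or earlier. A step from level $j$ leads to $j+1$ or to $-1$. Assume the following.

- For $j\ge0$, a step lasts at most $t_j$ and leads to $j+1$ with conditional probability at least $1/2$.
- For $j=-1$, a step lasts one unit of time and leads to $0$ with conditional probability at least $c_0>0$.
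- $t_0\ge1$ and $t_{j+1}\ge4t_j$.

Then, for $J\ge J(c_0)$, the expected total duration of the steps is at most $9t_{J-1}$.

*Proof.* By monotone convergence we may cap the number of steps. Let $n_j$ be the expected number of steps from level $j$, so $n_J=0$. Every success at level $j$, except possibly the last step, is followed by a step from level $j+1$. Thus $n_j\le2(n_{j+1}+1)$ for $j\ge0$, and $n_{-1}\le(n_0+1)/c_0$. This gives $n_j\le2^{J-j+1}$. The expected duration is therefore at most $8t_{J-1}+2^{J+2}/c_0$, and $t_{J-1}\ge4^{J-1}$. ∎

For a pair of configurations put $h_x=S_x(\eta)-S_x(\xi)$. Let $A=4C_1+2$, with $C_1$ from Lemma 4(b).

**Lemma 10.** Let $K$ be a sufficiently large fourth power of an integer, and put $\theta=K^{-3/4}$. Suppose that $R\ge K$, that $d(\eta,\xi)\le R^{-1/2}$, and that $|h_x|\le A\theta R$ for $x\le K^2R$. Let $t=(\theta KR)^2$. Then the processes can be coupled so that $d(\eta_t,\xi_t)\le(KR)^{-1/2}$ with probability at least $3/4$.

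*Proof.* Let $B=(KR)^{1/2}$, so that $t\le B^4$. We use Kantorovich–Rubinstein duality for the metric $1\wedge Bd$. It suffices to show $|P_tf(\eta)-P_tf(\xi)|\le1/4$ for every $f$ as in Lemma 7. Put $x_1=K^{-1/12}R$ and $x_2=K^2R$. We change $\eta$ into $\xi$ in three stages.

First flip the discrepancies in $[1,x_1]$. By (4.3), this changes $P_tf$ by at most
$$C\big(x_1^{1/2}+Bx_1^{5/2}t^{-5/4}\big)d(\eta,\xi)\le C(K^{-1/24}+K^{-1/3}).$$

Next flip the discrepancies beyond $x_2$. By (4.4), this costs at most $CBx_2^{-1/2}=CK^{-1/2}$.

Finally, at most $2A\theta R$ flips of discrepancies equalize the particle numbers in $(x_1,x_2]$. The partial sums of the remaining difference are then at most $4A\theta R$ in absolute value. So matching the particles in order completes the change with at most $4A\theta R$ exchanges across each bond. By (4.4), this stage costs at most
$$CA\theta RB\big(x_1^{-3/2}+t^{-1/2}x_1^{-1/2}\big)=CA(K^{-1/8}+K^{-11/24}).$$
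The total is less than $1/4$ for large $K$. ∎

Fix such a $K\ge16$. Put $\kappa=\theta K^{-2}/2$, and take $\varepsilon_0$ and $\delta$ from Lemma 4(c). Let $Q_0=K\delta^{-1/2}$. **These constants do not depend on $\alpha$ or $s_0$.**

The couplings below are built in steps. The length of a step is determined by the past. During a step, each of the two paths has its usual conditional law given the past of both. A coupling of endpoints is chosen measurably and extended to paths by conditioning on the endpoints. Each marginal is therefore a copy of the process, and it has the Markov property at the ends of steps.

**Proposition 11.** Fix $\alpha$ and $s_0$, and let $T\in4\mathbb N$ be sufficiently large. Two processes that both satisfy (2.6) can be coupled so that, at a stopping time $\hat\tau\le T$ which is the end of a step,
$$\mathbb P\big(T^{1/4}d(\eta_{\hat\tau},\xi_{\hat\tau})\le Q_0\big)\ge3/4.$$

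*Proof.* Let $R_j=K^jR_0$ and $t_j=(\theta R_{j+1})^2$. Choose the integer $R_0\ge K$ so large that, for all $j\ge0$:

- $4x_0\le\theta R_0$;
- $(j+1)K\sqrt{R_j}\le\theta R_j$;
- the event in Lemma 4(b) at time $t_j$ has probability at least $7/8$.

The $t_j$ are integers. Let $J$ be the largest index with $KR_J\le\delta\sqrt T$. The *condition of level $j\ge0$* is
$$d(\eta,\xi)\le R_j^{-1/2},\qquad |h_x|\le4C_1\theta R_j+(j+1)\sqrt x+2\kappa x\quad\text{for }x\le\delta\sqrt T.$$
The condition of level $J$ implies $T^{1/4}d\le Q_0$.

*A step from level $0\le j<J$.* The level condition implies the hypotheses of Lemma 10 with $R=R_j$. Use that coupling for time $t_j$. With probability at least $1/2$, it succeeds and the event of Lemma 4(b) holds for both paths. In that case each $h_x$ changes by at most $2C_1\theta R_{j+1}+\sqrt x$, so the condition of level $j+1$ holds. Otherwise go to level $-1$.

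*A step from level $-1$.* Such a step is taken only when both configurations are flat. Run them independently for one unit of time. With probability at least some $c_0(R_0)>0$, all of the following happen in both copies:

- the bond $(4R_0,4R_0+1)$ does not ring;
- all sites to its left are emptied;
- each later bond $(x,x+1)$ rings at most $\sqrt x/2$ times.

Then $d\le R_0^{-1/2}$, and $|h_x|\le2\kappa x+8\kappa R_0+4x_0+\sqrt x$ for $x\le\delta\sqrt T$. So the condition of level $0$ holds.

Run the two processes independently until time $T/2$, and then start at level $-1$. Whenever the level is $-1$ and one configuration is not flat, wait one unit of time. Stop at the first end of a step or wait at which the level is $J$ or the time is at least $3T/4$. Since $t_{J-1}\le\delta^2T$, we stop by time $T$.

By Lemma 4(c), the expected waiting time is at most $T/50$. By Lemma 9, the expected time spent in steps is at most $9\delta^2T$. Markov's inequality bounds the probability of not reaching level $J$ by $4(1/50+9\delta^2)<1/4$. ∎

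**Proof of Theorem 1.** An invariant measure exists by compactness. Suppose that $\mu\ne\mu'$ are invariant. We may take $\mu$ extremal, so its stationary process is ergodic. Let $\alpha=\mu(\eta(0))$. Choose a local $0\le\varphi\le1$ with $\kappa_0:=\frac12|\mu(\varphi)-\mu'(\varphi)|>0$, and set
$$f(\eta)=\frac12\,\mathbb E_\eta\Big[\,|\bar b_0|+\Big|\frac1{s_0}\int_0^{s_0}\varphi(\eta_s)ds-\mu(\varphi)\Big|\,\Big].$$
This function is continuous and takes values in $[0,1]$. Jensen's inequality gives $\mu'(f)\ge\kappa_0$ for every $s_0$. The ergodic theorem gives $\mu(f)\to0$ as $s_0\to\infty$.

Choose constants in the following order.

1. Let $\varepsilon=\min(\varepsilon_0/2,\kappa_0/3)$, and take an integer $\Lambda\ge27/\kappa_0$.
2. Take $\vartheta$ from Proposition 8 with $Q=\Lambda^{1/4}Q_0$.
3. Take $0<\beta<\varepsilon$ with $e(3\beta)^\vartheta<\varepsilon$.
4. Take $s_0$ with $\mu(f)\le\beta/8$.

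Write $\bar P_T=T^{-1}\int_0^TP_s\,ds$ and $\mathcal G_T=\{\eta:\bar P_Tf(\eta)<\varepsilon\}$.

Let $T\in4\mathbb N$ be large, let $\eta\in\mathcal G_T$, and let $\xi$ be stationary with law $\mu$. Both processes satisfy (2.6), so we may couple them by Proposition 11. Stationarity gives
$$\mathbb E\,\bar P_{\Lambda T}f(\xi_{\hat\tau})\le\frac1{\Lambda T}\,\mathbb E\int_0^{(\Lambda+1)T}f(\xi_s)ds\le\beta/4.$$
So with probability at least $1/2$ we have both $(\Lambda T)^{1/4}d(\eta_{\hat\tau},\xi_{\hat\tau})\le Q$ and $\bar P_{\Lambda T}f(\xi_{\hat\tau})\le\beta$. On this event, Proposition 8 and Jensen's inequality give $\bar P_{\Lambda T}f(\eta_{\hat\tau})\le e(3\beta)^\vartheta<\varepsilon$. We have shown:

> From any point of $\mathcal G_T$, the process is in $\mathcal G_{\Lambda T}$ at a randomized stopping time at most $T$, with probability at least $1/2$.

Fix a large $T_0\in4\mathbb N$ and put $T_j=\Lambda^jT_0$. The set $\mathcal G_{T_0}$ is open, and it is nonempty because $\mu(f)<\varepsilon$. So it contains a cylinder, and it is reached in one unit of time with probability bounded below from every configuration.

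Apply Lemma 9 with $t_j=T_j$, where level $j$ corresponds to $\mathcal G_{T_j}$. For large $J$, the expected time to reach $\mathcal G_{T_J}$ is at most $9T_{J-1}$ from every configuration. Hence
$$\sup_\eta\bar P_{T_J}f(\eta)\le9/\Lambda+\varepsilon\le2\kappa_0/3.$$
Integrating against $\mu'$ contradicts $\mu'(f)\ge\kappa_0$. ∎

## 6. Proof of Theorem 2

We return to the finite system and to macroscopic time. Constants may now depend on $T$. Signs $\pm$ are omitted in estimates that concern one end only.

### 6.1 Replacement estimates

Let $\eta^\varepsilon(x)$ be the mean of $\eta$ over the sites within distance $\varepsilon N$ of $x$. Call $V_{N,\varepsilon}$ *negligible* if, for every $\delta>0$,
$$\lim_{\varepsilon\to0}\limsup_{N\to\infty}N^{-1}\log\sup_\eta\mathbb P_\eta(|V_{N,\varepsilon}|>\delta)=-\infty.$$

**Lemma 12.** For continuous $G$, the following quantities and their mirror images are negligible.

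(a) In both regimes: $\int_0^T N^{-1}\sum_xG(t,x/N)\,[\eta_t(x)(1-\eta_t(x+1))-\sigma(\eta_t^\varepsilon(x))]\,dt$.

(b) In mild contact: $\int_0^TG(t)[g(\eta_t)-\tilde g(\eta^\varepsilon_t(1))]\,dt$. Here $g$ is a function of the left window, and $\tilde g(a)$ is its mean under the Bernoulli product measure of density $a$.

(c) In strong contact: $\int_0^TG(t)[\eta_t(l)-\alpha_-]\,dt$.

*Proof.* (a) For symmetric exclusion on the discrete torus, this statement is the superexponential estimate of [KOV]; see [KL, Theorem 10.3.1]. It is uniform in the initial state because each configuration has uniform measure $2^{-N}$.

Divide $[0,T]$ into intervals of length $s$. On each, start a torus process from the current configuration, with the same clocks on the bonds in $[l,N-l]$. The two processes agree at every label that started between the windows and has not reached them. The proof of (2.3) applies with two absorbing sites. It shows that the number $n$ of other labels satisfies
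$$\mathbb Ee^{\lambda n}\le\exp\{Ce^\lambda(N\sqrt s+1)\}.$$
So $\limsup_N N^{-1}\log\mathbb P(n>\delta N)\to-\infty$ as $s\to0$. The two integrands differ by at most $C_G(n/N+\varepsilon)$. Choose $s$ small and apply the torus estimate on each interval.

(b) Let $\nu$ be the uniform measure. For a density $f$ put $\mathfrak D(f)=\sum_x\nu((\nabla_x\sqrt f)^2)$. Then
$$\langle\mathcal L_N\sqrt f,\sqrt f\rangle_\nu\le-\tfrac12N^2\mathfrak D(f)+CN.$$
A transposition of two sites in $[1,\varepsilon N]$ is a product of adjacent transpositions that uses each bond at most twice. So it changes $f$ by at most $C(\varepsilon N\mathfrak D(f))^{1/2}$ in $L^1(\nu)$. Transpose the window with $l$ distinct, uniformly chosen sites of $(l,\varepsilon N]$ and average. This gives
$$\big|\nu\big(f\,[g-\tilde g(\eta^\varepsilon(1))]\big)\big|\le C_g(\varepsilon N\mathfrak D(f))^{1/2}+C_g/(\varepsilon N).$$
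By the Feynman–Kac bound, $N^{-1}\log\mathbb E_\eta e^{\pm\lambda NV_{N,\varepsilon}}\le C+C_{g,G}\lambda^2\varepsilon+o(1)$. Apply Chebyshev's inequality, and let $N\to\infty$, then $\varepsilon\to0$, then $\lambda\to\infty$.

(c) Let $g=\eta(l)-\alpha_-$. By Theorem 1 and compactness, $\bar P_tg\to0$ uniformly for the half-line process. The function $g-\bar P_tg$ lies in the range of $L$, and local functions form a core. So $g$ is a uniform limit of functions $L\chi$ with $\chi$ local.

It therefore suffices to treat $\int G(t)L\chi(\eta_t)dt$ with $G\in C^1$. For small $\lambda$ and large $N$,
$$e^{-\lambda G\chi}(\partial_t+\mathcal L_N)e^{\lambda G\chi}=N^2\big(\lambda GL\chi+O(\lambda^2)\big)+O(1).$$
The exponential martingale shows that a deviation of size $\delta$ has probability at most $Ce^{-cN^2}$, with constants depending on $\delta,G,\chi$. ∎

### 6.2 Upper bound

For $H\in C_c^2(0,1)$, fixed $\lambda$ and large $N$,
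$$\big|e^{-\lambda N\langle\pi^N,H\rangle}\mathcal L_Ne^{\lambda N\langle\pi^N,H\rangle}\big|\le C_H(|\lambda|+\lambda^2)N.$$
The mass within $\varepsilon$ of the endpoints is at most $2\varepsilon$. Doob's inequality on short time intervals then gives a superexponential bound on the modulus of continuity, and hence exponential tightness.

Define
$$\bar I(\pi)=-\inf_{O\ni\pi}\ \limsup_N N^{-1}\log\mathbb P(\pi^N\in O),$$
where $O$ ranges over open sets. This function is lower semicontinuous, and the upper bound for closed sets holds with $\bar I$. We show that $\bar I\ge I$.

Suppose that $\bar I(\pi)<\infty$. Then $\pi$ is continuous, starts at $\gamma$ and has a density $\rho$ with values in $[0,1]$. For a test function $H$, let $H^N_t(x)=H_t((x-l)/(N-2l))$ on $[l,N-l]$, extended as a constant on each window. Expand the exponential martingale of $\sum_xH^N_t(x)\eta_t(x)$ to second order and apply Lemma 12. This gives $\bar I(\rho)\ge\limsup_{\varepsilon\to0}J^\varepsilon_H(\rho)$, where
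$$\begin{aligned}J_H^\varepsilon(\rho)={}&\langle\rho_T,H_T\rangle-\langle\gamma,H_0\rangle-\iint\rho\,(\partial_t+\Delta)H-\iint\sigma(\rho^\varepsilon)|\nabla H|^2\\&+\sum_\pm\int_0^T\big[\pm r^\pm\nabla H(x^\pm)-\mathfrak b^\pm(r^\pm,H(x^\pm))\big]dt.\end{aligned}$$
Here $\rho^\varepsilon$ is the local average of $\rho$. In mild contact $r^\pm=\rho^\varepsilon(x^\pm)$, and in strong contact $r^\pm=\alpha_\pm$.

It remains to check that $\rho\in\mathcal E$. In mild contact, take $\tilde\rho=\rho$ and the Neumann Laplacian. In strong contact, take $\tilde\rho=\rho-\bar\rho$ and the Dirichlet Laplacian. Extend $\tilde\rho$ by zero outside $[0,T]$ and use the test function $H=e^{s(\partial_t^2+\Delta)}\tilde\rho$. Then
$$|H|\le1,\qquad\iint\tilde\rho\,\partial_tH=0,\qquad-\iint\tilde\rho\,\Delta H\ge\iint|\nabla H|^2,$$
by the maximum principle, antisymmetry and the spectral theorem respectively. Since $\sigma\le1/4$, we get $\frac34\iint|\nabla H|^2\le\bar I(\rho)+C$.

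Letting $s\to0$ shows that $\tilde\rho\in L^2(0,T;H^1)$, with zero traces in strong contact. So $\rho\in\mathcal E$. Letting $\varepsilon\to0$ in $J_H^\varepsilon$ and integrating by parts gives $\bar I(\rho)\ge I(\rho)$.

### 6.3 Controlled paths

Let $\mathfrak b^*(a,j)=\sup_M\{jM-\mathfrak b(a,M)\}\ge0$. A *controlled path* is a triple $(\rho,m,j)$ with $\rho\in\mathcal E$, $m\in L^2$ and $j^\pm\in L^1(0,T)$ such that, for all test functions,
$$\ell_\rho(H)=\iint m\nabla H+\sum_\pm\int j^\pm H(x^\pm).\tag{6.1}$$
Its cost is
$$\mathcal C=\iint\frac{m^2}{4\sigma(\rho)}+\sum_\pm\int(\mathfrak b^\pm)^*(\rho(x^\pm),j^\pm).$$
In strong contact, all terms involving $j$ are omitted here and below.

**If $I(\rho)<\infty$, there are controls with $\mathcal C\le I(\rho)$.** Consider the continuous convex functional
$$\Psi(F,M^-,M^+)=\iint\sigma(\rho)F^2+\sum_\pm\int\mathfrak b^\pm(\rho(x^\pm),M^\pm)$$
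on $L^2\times C[0,T]^2$. The linear functional $(\nabla H,H(0),H(1))\mapsto\ell_\rho(H)$ is dominated by $\Psi+I(\rho)$. By Hahn–Banach it has an extension with the same bound, represented by some $m\in L^2$ and measures $j^\pm$.

By bounded approximation, the bound extends to bounded Borel functions $M^\pm$. Testing with arbitrary multiples of indicators of null sets shows that the $j^\pm$ are absolutely continuous. Pointwise optimization then gives $\mathcal C\le I(\rho)$.

**If $j$ is bounded, then**
$$\iint\frac{|\nabla\rho|^2}{\sigma(\rho)}\le C(1+\mathcal C).\tag{6.2}$$
In this case $\partial_t\rho$ lies in $L^2(0,T;(H^1)')$, or in $L^2(0,T;H^{-1})$ in strong contact, so the chain rule applies. Test (6.1) with $g_s(\rho)$, where $g_s(a)=\log\frac{a+s}{1-a+s}$ and $0<s\le1$. In strong contact, subtract the affine function with the same boundary values. Use $g_s'\le1/\sigma$ and
$$jg_s(a)\le\mathfrak b^*(a,j)+\Gamma(a,g_s(a))\le\mathfrak b^*(a,j)+C.$$
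Young's inequality and $s\to0$ give (6.2).

**Lemma 13.** Every controlled path of finite cost $\mathcal C$ is a limit in $D([0,T],\mathcal M)$ of controlled paths with costs at most $\mathcal C+o(1)$ and controls of the form
$$m=2\sigma(\rho)F,\quad j^\pm=\partial_M\mathfrak b^\pm(\rho(x^\pm),M^\pm),\qquad F\in L^\infty(0,T;L^2),\ M^\pm\in L^\infty(0,T).\tag{6.3}$$

*Proof.* We make three successive approximations.

**Step 1: a smooth start.** Let $\lambda$ be the heat flow from $\gamma$. It has Neumann conditions in mild contact and boundary values $\alpha_\pm$ in strong contact. Follow $\lambda_t$ on $[0,\delta]$ with $m=j=0$. Then follow $\lambda_{2\delta-t}$ on $[\delta,2\delta]$ with $m=2\nabla\lambda_{2\delta-t}$ and $j=0$. Afterwards follow the original path, delayed by $2\delta$.

The added cost is at most $C\delta+\int_0^\delta\!\int|\nabla\lambda|^2/\sigma(\lambda)$. By (6.2) applied to $\lambda$, this tends to zero with $\delta$.

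**Step 2: moving away from $0$ and $1$.** In strong contact let $\lambda'=\lambda$. In mild contact let $\lambda'$ be the heat flow from $\gamma$ with the linear Robin inflows $j'^\pm=\frac12-\lambda'(x^\pm)$. In both cases $\lambda'$ is smooth with values in $(0,1)$ on $(0,T]\times[0,1]$.

Replace $(\rho,m,j)$ by $(1-\varepsilon)(\rho,m,j)+\varepsilon(\lambda',0,j')$. The bulk cost does not increase, by convexity.

For the boundary cost, write $a_\varepsilon=(1-\varepsilon)a+\varepsilon a'$ and $j_\varepsilon=(1-\varepsilon)j+\varepsilon j'$, where $j'=\frac12-a'$. The function $\Gamma$ is a homogeneous polynomial of degree $l$ in $(a,1-a)$ with nonnegative coefficients. Therefore
$$\Gamma(a_\varepsilon,M)\ge(1-\varepsilon)^l\,\Gamma(a,M)+\varepsilon^l\,\Gamma(a',M).\tag{6.4}$$

Let $\Gamma^*(a,j)=\mathfrak b^*(a,j)-\Gamma(a,0)\ge-C$ be the Legendre transform of $\Gamma(a,\cdot)$. For $\frac12\le z\le1$ we claim that
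$$\sup_M\{jM-z\Gamma(a,M)\}\le\Gamma^*(a,j)+C(1-z)(1+|j|).\tag{6.5}$$
By symmetry take $j\ge0$. For $M\le0$, the expression in braces is at most $z\Gamma^*(a,j)$. For $M\ge0$, a term-by-term comparison gives $z\Gamma(a,M)\ge\Gamma(a,M+\log z)-C(1-z)$. Both cases give (6.5).

By irreducibility, an empty window gains particles at a positive rate, and a full window loses particles at a positive rate. Hence $\Gamma(a',M)\ge ce^{|M|}$ whenever $M$ has the sign of $j'$. It follows that
$$\sup_M\{\varepsilon j'M-\varepsilon^l\Gamma(a',M)\}\le C\varepsilon\log(e/\varepsilon).$$
Combine this with (6.4), and with (6.5) for $z=(1-\varepsilon)^{l-1}$. For small $\varepsilon$ we obtain
$$\mathfrak b^*(a_\varepsilon,j_\varepsilon)\le\mathfrak b^*(a,j)+C\varepsilon\big(|j|+\log(e/\varepsilon)\big).$$
Since $j\in L^1$, the cost increases by $o(1)$ as $\varepsilon\to0$.

**Step 3: smoothing in time.** Fix $\delta$ and $\varepsilon$; constants may now depend on them. The path is smooth for $0<t<\delta$, and it takes values in some $[c,1-c]$ for $t\ge\delta/4$.

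Write $f^n(t)=n\int_{t-1/n}^tf$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $0$ before $\delta/2$ and to $1$ after $3\delta/4$. Replace each $f\in\{\rho,m,j\}$ by $(1-\chi)f+\chi f^n$. This creates a source term $g=\chi'(\rho^n-\rho)$ in (6.1), which tends to zero uniformly. Absorb it by adding $\int_x^1g$ to $m$ and $\int_0^1g$ to $j^-$.

The new triples converge in $L^2(0,T;H^1)\times L^2\times L^1$. For $a\in[c,1-c]$, the function $\mathfrak b^*$ is continuous, and $1+\mathfrak b^*(a,j)$ is comparable to $1+|j|\log(1+|j|)$. Jensen's inequality therefore gives uniform integrability, and the costs converge.

Now $j$ is bounded, and $F=m/(2\sigma(\rho))$ lies in $L^\infty(0,T;L^2)$ because $m=0$ before $\delta/2$. For $0<a<1$, the map $\partial_M\mathfrak b(a,\cdot)$ is an increasing bijection of $\mathbb R$. So (6.3) defines $M$, and $M$ is bounded as long as $a=\rho(x^\pm)$ stays in a compact subset of $(0,1)$.

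The only other case is $t\le\delta/2$ with $a$ near $0$ or $1$. If $a\le\varepsilon/4$, then $\lambda'(x^\pm)\le1/4$, so $j\in[\varepsilon/4,\varepsilon/2]$. Moreover $\partial_M\mathfrak b\ge ce^M-C$ for $M\ge0$, and $\partial_M\mathfrak b\le Ce^M$ for $M\le0$. So $M$ is bounded here too. The case $a\ge1-\varepsilon/4$ is symmetric. ∎

The left side of (6.2) is lower semicontinuous, so Lemma 13 shows that it is finite whenever $I(\rho)<\infty$. Thus the weighted energy condition imposed in [LMS] does not change $I$.

### 6.4 Lower bound

By Lemma 13, it suffices to prove the lower bound, with the cost $\mathcal C$, at a path satisfying (6.3). For such a path,
$$\mathcal C=\iint\sigma(\rho)F^2+\sum_\pm\int\big(M^\pm\partial_M\mathfrak b^\pm-\mathfrak b^\pm\big)(\rho(x^\pm),M^\pm).\tag{6.6}$$

Choose smooth $F_n\to F$ in $L^2$, compactly supported in space. Choose smooth, uniformly bounded $M_n^\pm\to M^\pm$ in $L^2$. Multiply the rate of each jump $x\to x\pm1$ by $e^{\pm F_n(t,x/N)/N}$. In mild contact, also multiply $R^\pm(w,w')$ by $e^{M_n^\pm(t)(|w'|-|w|)}$. Call the resulting law $\mathbb Q_{N,n}$.

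For fixed $n$, the relative entropy of $\mathbb Q_{N,n}$ with respect to the original law is $O(N)$. By the entropy inequality and Section 6.2, the laws of $\pi^N$ under $\mathbb Q_{N,n}$ are tight, and their limit points are carried by $\{\bar I<\infty\}\subset\mathcal E$. The replacements of Lemma 12 also hold in $\mathbb Q_{N,n}$-probability.

Dynkin's formula then shows that every limit point is carried by paths $\rho'$ that solve (6.1) and (6.3) with $F_n,M_n$. Along the corresponding subsequence, the entropy divided by $N$ converges to the mean of (6.6) evaluated at $(\rho',F_n,M_n)$.

For any such $\rho'$, the difference $u=\rho'-\rho$ satisfies $u_0=0$ and
$$\begin{aligned}\tfrac12\tfrac{d}{dt}\|u\|_2^2+\|\nabla u\|_2^2\le{}& C\|\nabla u\|_2\big(\|F_n-F\|_2+\|F\|_2\|u\|_\infty\big)\\&+C\|u\|_\infty\Big(\|u\|_\infty+\sum_\pm|M_n^\pm-M^\pm|\Big).\end{aligned}$$
The constants depend on the controls but not on $n$. In one dimension, $\|u\|_\infty\le s\|\nabla u\|_2+C_s\|u\|_2$ for every $s>0$. Since $\|F_t\|_2$ is bounded in $t$, Gronwall's inequality gives
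$$\sup_t\|u_t\|_2^2+\iint|\nabla u|^2\longrightarrow0\qquad(n\to\infty),$$
uniformly over all such $\rho'$.

Let $O$ be a neighbourhood of $\rho$. For large $n$ we have $\mathbb Q_{N,n}(\pi^N\in O)\to1$, and the upper limit of the entropy divided by $N$ is at most $\mathcal C+o_n(1)$. The entropy inequality yields
$$\liminf_N N^{-1}\log\mathbb P(\pi^N\in O)\ge-\mathcal C.$$

This proves the lower bound with $I$. It also gives $\bar I\le I$, so $I=\bar I$ is lower semicontinuous. Exponential tightness and the lower bound imply that its level sets are compact. Theorem 2 is proved. ∎

### 6.5 Proof of Corollary 3

In strong contact, $I(\rho)=0$ exactly when $\rho\in\mathcal E$ and $\ell_\rho\equiv0$. This is the Dirichlet problem for the heat equation, which has a unique solution. So the upper bound gives part 1 for every deterministic sequence with $\pi^N_0\to\gamma\,dx$, and hence for random initial data.

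By part 1, any limit law of $\pi^N$ under the stationary measures is invariant for the Dirichlet heat flow. This flow takes every profile to $\bar\rho$, so the limit law is the point mass at $\bar\rho$.

Finally, any limit of the stationary measures seen from the left end annihilates $L\chi$ for every local $\chi$. It is therefore invariant for the half-line process, and it equals $\mu^-$ by Theorem 1. The right end is symmetric. ∎
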